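\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathcal G}
\newcommand{\p}{\mathcal P}
\newcommand{\h}{\mathcal H}
\newcommand{\kk}{\Bbbk}
\newcommand{\dE}{\partial_E}
\newcommand{\dH}{\partial_H}
\newcommand{\op}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A Hierarchy of Lie Bialgebra Operations on Complexes of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B62, 18G85, 20C30}

\begin{abstract}
Conant and Vogtmann defined a bracket and a cobracket on Kontsevich's graph complex, and proved that they form a Lie bialgebra on connected graphs with no separating edges. We extend this structure to a strict differential graded Lie bialgebra on \emph{all} connected graphs, for every cyclic operad. The boundary operator and the Lie bialgebra are the first two members of an explicit infinite sequence of mutually compatible homotopy Lie bialgebra structures, built from Jucys--Murphy elements acting on half-edges.

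Using this sequence we show that Conant's higher fusion and fission operations, together with the boundary operator, fit into homotopy Lie bialgebras on the entire graph complex. This answers a question of Gan. We also strengthen the vanishing of the operations on homology: the Lie bialgebra of graphs is homotopy abelian, it is involutive up to coherent homotopy, and the Batalin--Vilkovisky algebra of graphs is formal.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich \cite{K} introduced three complexes of graphs, related to moduli spaces of curves, to the groups $Out(F_n)$, and to invariants of odd dimensional manifolds. There is such a complex $\g$ for every cyclic operad. Its boundary operator $\dE$ collapses edges, and its homology is freely generated by the homology of the subcomplex $\p$ of connected graphs. In \cite{CV}, Conant and Vogtmann studied a second boundary operator $\dH$, which reconnects two edges before collapsing one of them. It makes $\g$ a Batalin--Vilkovisky algebra, and gives rise to a Lie bracket and a Lie cobracket. These two operations are not compatible on $\g$. The main theorem of \cite{CV} is that they form a Lie bialgebra on the subcomplex $\h\subset\p$ of graphs with no separating edges.

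Several later papers deal with this restriction. The inclusion $\h\subset\p$ is a quasi-isomorphism for the associative and Lie operads, but not for the commutative operad \cite{CV2}. In the commutative case Conant, Gerlits and Vogtmann \cite{CGV} found a Lie bialgebra on a quasi-isomorphic quotient of $\p$. Also in the commutative case, Gan \cite{Gan} gave a homotopy Lie bialgebra on $\g$; its differential is $\dH$ rather than $\dE$. Conant \cite{C} extended the theorem of \cite{CV} to all cyclic operads. He also defined higher \emph{fusion} operations $\phi_n$ and \emph{fission} operations $\theta_n$, beginning with $\phi_1=\theta_1=\dE$. Any sum of the $\phi_n$ is a homotopy Lie algebra and any sum of the $\theta_n$ is a homotopy Lie coalgebra. Conant found no compatibility between the higher members of the two families, even on $\h$, and Gan asked whether they form homotopy Lie bialgebras.

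Our first result removes the hypothesis on separating edges. We keep all connected graphs, and discard only those terms of the bracket and cobracket in which a separating edge is cut. This changes nothing on $\h$, and it makes $(\p,\dE)$ a strict differential graded Lie bialgebra for every cyclic operad. It is the first case of a more general statement. We construct elements $Q_0=\dE, Q_1,Q_2,\dots$ in the Lie algebra of multilinear operations on $\p$, where $Q_n$ has a component with $k$ inputs and $l$ outputs whenever $k+l=n+2$, and we prove in Theorem~\ref{main} that
$$\{Q_m,Q_n\}=0\qquad\text{for all }m,n\geq0.$$
So every linear combination of the $Q_n$ is a homotopy Lie bialgebra. The element $Q_1$ is the sum of the bracket and cobracket. On $\h$ the two extreme components of $Q_n$ are $\phi_{n+1}$ and $\theta_{n+1}$, and the components in between are what was missing in \cite{C}.

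We then return to the unmodified operations on the whole of $\g$, allowing separating edges and disconnected graphs. For any sets $I,J$ of positive integers containing $1$, the sums $\sum_{i\in I}\phi_i$ and $\sum_{j\in J}\theta_j$ are the Lie and co-Lie parts of a homotopy Lie bialgebra on $(\g,\dE)$ (Theorem~\ref{full}). The condition $1\in I\cap J$ says that the differential is $\dE$, and it cannot simply be omitted. On $\h$ it can be weakened to $\min I=\min J$.

The operations of \cite{CV} and \cite{C} vanish on homology, but this leaves open the possibility of nonzero secondary operations. In the last section we rule this out by showing that the Lie bialgebras $\h$ and $\p$ are homotopy abelian. We deduce that they are homotopy involutive. We also prove that the Batalin--Vilkovisky algebra $\g$ is formal.

These results come from one identity, $\{Q_m,A_n\}=Q_{m+n}$, and its analogue for linear operators on $\g$. Here $A_n$ is made from a power sum of Jucys--Murphy elements. Several ingredients are borrowed. On $\h$, the components of $A_1$ are, up to normalization, the null-homotopies of \cite[\S7]{CV}, where the idea is credited to Mahajan. The definition of $A_n$ rests on a centrality theorem of Goulden and Jackson \cite{GJ}. A pairing on graphs suggested by Kontsevich relates $\dE$ to $2n\dE+\dH$ \cite{CV2,M}, and Gram matrices of this kind factor into Jucys--Murphy elements \cite{ZJ}; this is the linear prototype of our gauge transformations. Braun and Lazarev \cite{BL} showed that trivializing a Batalin--Vilkovisky operator makes its bracket, taken by itself, homotopy abelian. Finally, the formula for $Q_n$ is analogous to the use of powers of a Lax operator by Nazarov and Sklyanin \cite{NS}.

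\section{Graphs and permutations of half-edges}

In this section we fix conventions, and express cutting and pasting through an action of the symmetric group.

Fix a field $\kk$ of characteristic zero and a cyclic operad $\mathcal O$ in vector spaces. A \emph{graph} $X$ has a finite ordered set of vertices, a finite set $H(X)$ of half-edges attached to them, and a partition of $H(X)$ into ordered pairs called edges. Each vertex has valence at least $3$, and carries an element of $\mathcal O$ whose slots are the half-edges at that vertex. We write $\bar h$ for the partner of a half-edge $h$, and $b_0(X)$ for the number of components. The space $\g$ is spanned by isomorphism classes of graphs, modulo linearity in the labels and the rule that reversing an edge or transposing two vertices changes the sign. It is graded by the number of vertices. We always calculate with actual graphs and pass to $\g$ at the end.

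Suppose an edge $e$ runs from the first vertex of $X$ to the second. Then $X_e$ is obtained by collapsing $e$, composing the two labels, and putting the new vertex first. The sign rule extends this to all edges which are not loops, and $X_e=0$ for a loop. The operator $\dE X=\sum_eX_e$ has square zero \cite{CV2}. Disjoint union identifies $\g$ with the graded symmetric algebra $S\p$ on the span $\p$ of the connected graphs. The coproduct $\Delta$ is the one for which $\p$ is primitive.

A permutation $\sigma$ of $H(X)$ acts on $X$ by replacing each edge $(a,b)$ by $(\sigma a,\sigma b)$. The vertices, with their half-edges and labels, are left alone. Let $c_h$ collapse the edge containing $h$. For $k\neq h$, let $c_{hk}X=c_hX$ if $k=\bar h$ in $X$, and $c_{hk}X=0$ otherwise. Thus $c_h=\sum_kc_{hk}$. The map $c_{hk}$ commutes with permutations fixing $h$ and $k$, and $c_{hk}\,(h\,k)=-c_{hk}$.

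If $h$ and $k$ lie in different edges, then $(h\,\bar k)X$ and $(k\,\bar h)X$ both represent the oriented graph called $X\langle hk\rangle$ in \cite{CV}. Put $X_{hk}=c_hX\langle hk\rangle$. The operations of \cite{CV} are
\begin{gather*}
\dH X=\sum_{\{h,k\},\ k\neq h,\bar h}X_{hk},\qquad \theta=\Delta\dH-\dH\Delta,\\
[X,Y]=\dH(X\cdot Y)-\dH X\cdot Y-(-1)^{|X|}X\cdot\dH Y .
\end{gather*}

A \emph{word} in a finite set $N$ is a sequence $w=t_n\cdots t_1$ of transpositions of $N$, called its letters; $t_1$ acts first. A \emph{star} with center $h$ is a word $(h\,x_n)\cdots(h\,x_1)$. Its \emph{support} is $\{h,x_1,\dots,x_n\}$. We allow repetitions among the $x_i$, and we allow $n=0$. Two words are \emph{equivalent} if they have the same length and the same product, and their letters generate the same subgroup. This relation is compatible with concatenation. We write $\equiv$ for equality of linear combinations of words modulo equivalence.

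\begin{definition}
For $h\in N$ let $L_h^N=\sum_{x\in N\setminus\{h\}}(h\,x)$. Given a linear order on $N$, let
$$p_n(N)=\sum_{h\in N}\big(L_h^{\{x\in N\,:\,x\leq h\}}\big)^n\qquad(n\geq0).$$
\end{definition}

Both $(L^N_h)^n$ and $p_n(N)$ are sums of stars of length $n$, and $p_0(N)=|N|$. Part (1) of the next lemma is a form of the theorem of \cite{GJ}; see also \cite{F}.

\begin{lemma}\label{JM}
\begin{enumerate}
\item Modulo equivalence, $p_n(N)$ does not depend on the order of $N$.
\item Let $h\neq k$ lie in $N$, and put $L=L_h^N$ and $K=L_k^{N\setminus\{h\}}$. Then $LK\equiv KL$, and for all $m,n\geq0$,
\begin{equation}\label{split}
L^mp_n(N)\equiv p_n(N\setminus\{h,k\})L^m+K^nL^m+L^{m+n}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $n\geq1$. The image of $p_n(N)$ in $\kk[\Sym N]$ is a symmetric polynomial in the Jucys--Murphy elements, and such polynomials are central \cite{J}. Changing the order conjugates this image, so does not change it. For $M\subset N$, let $T(M)$ be the sum of the words of $p_n(M)$ with support exactly $M$. Then $p_n(M)=\sum_{M'\subset M}T(M')$. By M\"obius inversion, the image of $T(M)$ in the group algebra is independent of the order. Every word in $T(M)$ has length $n$ and generates $\Sym M$, so this image determines $T(M)$ modulo equivalence.

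(2) If $t$ is a transposition fixing $h$, then $(h\,x)\,t\equiv t\,(h\ t(x))$. Summing over $x$ shows that $L$ commutes, modulo equivalence, with every word in $N\setminus\{h\}$. Now order $N$ with $h$ last and $k$ next to last, so that $p_n(N)=p_n(N\setminus\{h,k\})+K^n+L^n$.
\end{proof}

\begin{lemma}\label{switch}
Let $N\subset H(Y)$ be a union of edges of a graph $Y$, and let $h,k,L,K$ be as above. Then
$$c_{hk}KY=c_{hk}\big(L-(h\,k)\big)Y.$$
More precisely, all terms vanish if $k=\bar h$. Otherwise only $(k\,\bar h)$ can contribute on the left, only $(h\,\bar k)$ can contribute on the right, and each contributes $Y_{hk}$.
\end{lemma}

\begin{proof}
Let $x\neq h,k$. The pair $\{h,k\}$ is an edge of $(k\,x)Y$ exactly when $x=\bar h$, and it is an edge of $(h\,x)Y$ exactly when $x=\bar k$.
\end{proof}

\section{Some homotopy algebra}

Let $V$ be a graded vector space. We write $\odot$ for the product in $SV$, and use the Koszul rule of signs throughout. Put
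$$\op(V)=\prod_{k,l\geq1}\Hom(S^kV,S^lV).$$
The component of $F$ with $k$ inputs and $l$ outputs is written $F^{k,l}$, and has \emph{weight} $k+l-2$. Let $F\circ G$ be the sum over all ways of applying $G$ to some of the inputs, and then applying $F$ to the remaining inputs together with exactly one output of $G$. The \emph{big bracket}
$$\{F,G\}=F\circ G-(-1)^{|F||G|}G\circ F$$
is a graded Lie bracket, under which weights add; see \cite{Kr2}.

\begin{definition}
A \emph{homotopy Lie bialgebra} structure on $V$ is an element $Q\in\op(V)$ of degree $-1$ with $\{Q,Q\}=0$. Its \emph{differential} is $Q^{1,1}$, its \emph{Lie part} is $\sum_kQ^{k,1}$, and its \emph{co-Lie part} is $\sum_lQ^{1,l}$.
\end{definition}

These are the equations used in \cite{Gan}. Suppose that $Q$ has only three components, a differential $d$, a bracket $[\cdot,\cdot]=Q^{2,1}$ and a cobracket $\theta=Q^{1,2}$. Then the equations say that $d^2=0$, that bracket and cobracket are chain maps satisfying the Jacobi and co-Jacobi identities, and that
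\begin{equation}\label{drinfeld}
\theta[v,w]+[\theta v,w]+(-1)^{|v|}[v,\theta w]=0.
\end{equation}
We then call $V$ a \emph{differential graded Lie bialgebra}. The usual antisymmetric axioms are recovered by shifting degrees, as in \cite[\S3]{CV}.

Since $k-1$ and $l-1$ are nonnegative and additive, taking the Lie part and taking the co-Lie part are endomorphisms of the Lie algebra $\op(V)$. If $A$ has degree zero and positive weight, then $\rho_A=\{\,\cdot\,,A\}$ is a derivation which raises weight. So $\exp\rho_A$ is an automorphism of $\op(V)$, called a \emph{gauge transformation}.

\begin{definition}
A homotopy Lie bialgebra $Q$ is \emph{homotopy abelian} if it is the image of its differential $Q^{1,1}$ under a gauge transformation.
\end{definition}

Given elements $F_n$ of weight $n$ and a series $f=\sum f_nz^n$, we write $F(f)=\sum f_nF_n$.

\begin{lemma}\label{ladder}
Consider a graded Lie algebra which is complete with respect to a weight grading. Let $Q_m$ $(m\geq0)$ be odd elements and $A_n$ $(n\geq1)$ even elements, of weights $m$ and $n$. Suppose that $\{Q_0,Q_0\}=0$ and $\{Q_m,A_n\}=Q_{m+n}$. Then $\{Q_m,Q_n\}=0$ for all $m,n$, and
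$$\exp\big(\rho_{A(\log f)}\big)\,Q(g)=Q(fg)\qquad\text{for }f\in1+z\kk[[z]],\ g\in\kk[[z]].$$
\end{lemma}

\begin{proof}
Applying $\rho_{A_n}$ to $\{Q_0,Q_0\}=0$ gives $2\{Q_0,Q_n\}=0$. Applying $\rho_{A_m}$ to this gives $\{Q_m,Q_n\}=-\{Q_0,Q_{m+n}\}=0$. For the last assertion, exponentiate the identity $\rho_{A(u)}Q(g)=Q(ug)$.
\end{proof}

\section{Fusion and fission}

Let $N(X)$ be the set of half-edges which lie in nonseparating edges of $X$. A transposition $t=(a\,b)$ with $a,b\in N(X)$ is a \emph{fusion} if $a$ and $b$ lie in different components of $X$. It is a \emph{fission} if $b_0(tX)=b_0(X)+1$.

\begin{lemma}\label{step}
Let $t=(a\,b)$ be any transposition of $H(X)$.
\begin{enumerate}
\item We have $|b_0(tX)-b_0(X)|\leq1$.
\item Suppose $a$ and $b$ lie in different components. If both of their edges are separating, then $b_0(tX)=b_0(X)$. Otherwise $b_0(tX)=b_0(X)-1$.
\item If $t$ is a fusion or a fission, then $N(tX)=N(X)$.
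\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $b\neq\bar a$, and that every component contains $a$ or $b$. Let $X_0$ be $X$ with the edges $\{a,\bar a\}$ and $\{b,\bar b\}$ deleted. Then $tX$ is $X_0$ with the edges $\{a,\bar b\}$ and $\{b,\bar a\}$ added. Every component of $tX$ contains $a$ or $b$, which proves (1).

In (2), if both edges separate then $X_0$ has four components and $tX$ has two. If, say, the edge of $a$ does not separate, then $a$ is joined to $\bar a$ in $X_0$. Hence $a$ is joined to $b$ in $tX$.

For a fusion, $X_0$ has two components, $C$ containing $a,\bar a$ and $C'$ containing $b,\bar b$. The two new edges join $C$ to $C'$, so neither separates. From the point of view of $C$, the edge $\{a,\bar a\}$ has been replaced by a detour through $C'$. So an edge of $C$ lies on a cycle of $tX$ exactly when it lies on a cycle of $X$, and likewise for $C'$.

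For a fission, $X$ is connected and $tX$ is not. Neither deleted edge separates $X$, so $X_0$ has exactly two components and each deleted edge joins them. It follows that one new edge has both ends in the first component and the other has both ends in the second. Thus $t$ is a fusion of $tX$, and the previous case applies.
\end{proof}

Let $w$ be a word in $H(X)$. Link two components of $X$ whenever a letter of $w$ involves both. The union of the components in one class of the resulting equivalence relation is a \emph{cluster} of $w$. The word acts on each cluster separately. We say that $w$ \emph{connects} $X$ if there is just one cluster.

A letter which is neither a fusion nor a fission may create separating edges. The next lemma shows that counting components is enough to exclude such letters.

\begin{lemma}\label{count}
Let $w$ be a word of length $n$ in $N(X)$ which connects $X$. Then
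$$b_0(X)+b_0(wX)\leq n+2.$$
If equality holds, then each letter of $w$ is a fusion or a fission of the graph on which it acts. In particular all of these graphs, and $wX$, have the same set $N$.
\end{lemma}

\begin{proof}
Put $\delta=n+2-b_0(X)-b_0(wX)$. We use induction on $n$, the case $n=0$ being clear. Write $w=tw'$.

Suppose $w'$ connects $X$, and let $\delta'$ be the corresponding number for $w'$. Then
$$\delta=\delta'+1-\big(b_0(wX)-b_0(w'X)\big)\geq\delta'\geq0.$$
If $\delta=0$, then $\delta'=0$ and $t$ increases $b_0$. By induction $N(w'X)=N(X)$, so $t$ is a fission.

Otherwise $w'$ has two clusters, and $t$ links them. Each cluster is connected by the letters of $w'$ lying in it; let $\delta_1,\delta_2\geq0$ be the corresponding numbers. Then
$$\delta=\delta_1+\delta_2-1+\big(b_0(w'X)-b_0(wX)\big).$$
Suppose both edges moved by $t$ are separating in $w'X$. Then $N$ has changed in both clusters, so $\delta_1,\delta_2\geq1$ by induction, and $\delta\geq1$. In the remaining case $\delta=\delta_1+\delta_2$ by Lemma~\ref{step}. If this is zero, then $N(w'X)=N(X)$ by induction, so $t$ is a fusion.
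\end{proof}

\begin{definition}
A word $w$ of length $n$ is \emph{tree-like} for $X$ if it is a word in $N(X)$, it connects $X$, and $b_0(X)+b_0(wX)=n+2$. We put $\langle w\rangle X=wX$ if $w$ is tree-like and $\langle w\rangle X=0$ otherwise, and extend linearly in $w$.
\end{definition}

The clusters of $w$ depend only on the subgroup generated by its letters. Hence $\langle w\rangle X$ depends only on the equivalence class of $w$.

\begin{definition}\label{ops}
Put $Q_0=\dE\in\Hom(\p,\p)$. For $n\geq1$ and a graph $X$ with $N=N(X)$, put
$$Q_n(X)=\frac12\sum_{h\in N}c_h\big\langle (L^N_h)^n\big\rangle X,\qquad
A_n(X)=\frac12\big\langle p_n(N)\big\rangle X.$$
\end{definition}

By Lemma~\ref{JM}(1), $A_n(X)$ does not depend on the order of $N$. So both formulas respect isomorphisms, as well as orientations and labels, and they define linear maps on $\g=S\p$. They carry $S^k\p$ to $S^{n+2-k}\p$ for $1\leq k\leq n+1$, and vanish for other $k$. We regard them as elements of $\op(\p)$ of weight $n$, of degrees $-1$ and $0$. Collapsing an edge does not affect which of the other edges separate. Together with Lemma~\ref{count}, this shows that they restrict to elements of $\op(\h)$.

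The two components of $Q_1$ are
\begin{equation}\label{new}
[X,Y]'=\sum_{h\in N(X),\ k\in N(Y)}(X\cdot Y)_{hk},\qquad
\theta'(X)=\sum_{\substack{\{h,k\}\subset N(X)\\ X_{hk}=Y\cdot Z}}Y\odot Z,
\end{equation}
where $X,Y,Z$ are connected and each disconnecting pair $\{h,k\}$ is counted once. On $\h$ they are the bracket and cobracket of \cite{CV}.

Conant's operations have a similar description. For arbitrary graphs $X_0,\dots,X_n$ and a connected graph $X$, put
\begin{equation}\label{conant}
\phi_{n+1}(X_0\odot\cdots\odot X_n)=\frac12\sum c_h\,w(X_0\cdots X_n),\qquad
\theta_{n+1}(X)=\frac12\sum c_h\,wX.
\end{equation}
Both sums run over half-edges $h$ and stars $w$ of length $n$ with center $h$. In the first, the support must meet every $X_i$. In the second, $wX$ must have $n+1$ components, and the result is read in $S^{n+1}\p$. Each of these components meets the support, since otherwise it would be a component of $X$.

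In both cases the support therefore consists of $n+1$ half-edges in different edges, and $w$ permutes them cyclically. In other words, $w$ replaces $n+1$ alternate sides of a $2(n+1)$-gon by the other sides, one of which is then collapsed. This is the definition in \cite{C}, normalized so that $\phi_1=\theta_1=\dE$.

If the $X_i$ lie in $\h$, then every letter in the first sum is a fusion. Comparing with Definition~\ref{ops}, we find that
\begin{equation}\label{extreme}
Q_n^{n+1,1}=\phi_{n+1}\quad\text{and}\quad Q_n^{1,n+1}=\theta_{n+1}\qquad\text{on }\h.
\end{equation}
In keeping with the weights, we write $\phi(f)=\sum f_n\phi_{n+1}$ and $\theta(f)=\sum f_n\theta_{n+1}$.

\medskip
\noindent{\bf Remark.} The other components of $Q_n$ are not given by polygons alone. For example, $Q_2^{2,2}(X\odot Y)$ includes the words $(h\,x)(h\,x)$, which fuse $X$ with $Y$ and then separate them again.

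\section{Compatibility of the operations}

We first check that composing tree-like stars matches composition in $\op(\p)$.

\begin{lemma}\label{compose}
Let $u$ and $v$ be stars in $H(X)$. Let $X'$ be the union of the components of $X$ meeting the support of $u$, and $X''$ the union of the components of $uX$ meeting the support of $v$. Then $vu$ is tree-like for $X$ if and only if
\begin{enumerate}
\item $u$ is tree-like for $X'$ and $v$ is tree-like for $X''$, and
\item $uX'$ and $X''$ cover $uX$, and have exactly one component in common.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ and $m$ be the lengths of $u$ and $v$, and let $j$ be the number of common components. Since they are stars, $u$ connects $X'$ and $v$ connects $X''$. The word $vu$ connects $X$ exactly when $uX'$ and $X''$ cover $uX$ and $j\geq1$. In that case
\begin{equation}\label{sum}
b_0(X)+b_0(vuX)=\big(b_0(X')+b_0(uX')\big)+\big(b_0(X'')+b_0(vX'')\big)-2j.
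\end{equation}

If (1) and (2) hold, then $N(uX)=N(X)$ by Lemma~\ref{count}, so $vu$ is a word in $N(X)$. The right side of \eqref{sum} is $m+n+2$, so $vu$ is tree-like.

Conversely, suppose $vu$ is tree-like. Lemma~\ref{count} again gives $N(uX)=N(X)$, so its inequality applies to $u$ on $X'$ and to $v$ on $X''$. Then \eqref{sum} gives $m+n+2\leq(n+2)+(m+2)-2j$. Hence $j=1$ and both inequalities are equalities.
\end{proof}

\begin{proposition}\label{key}
In $\op(\p)$ we have $\{Q_m,A_n\}=Q_{m+n}$ for all $m\geq0$ and $n\geq1$.
\end{proposition}

\begin{proof}
Let $X$ be the disjoint union of the inputs, and put $N=N(X)$. The Koszul signs in $S\p$ are the signs of reordering vertices, so no further signs appear when we write composites as operations on $X$. We will use the following observation. If a word does not involve the half-edges of a non-loop edge $e$ of a graph $Y$, then it is tree-like for $Y$ exactly when it is tree-like for $Y_e$. Indeed, collapsing $e$ changes neither the components nor the status of the other edges.

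For $m=0$, the formula for $Q_m$ in Definition~\ref{ops} gives the part of $\dE$ which collapses nonseparating edges. The part which collapses separating edges commutes with $A_n$. This follows from the observation, because tree-like words neither move nor create separating edges. So we may use the formula of Definition~\ref{ops} for every $m\geq0$.

All sums below run over ordered pairs $h\neq k$ in $N$, with $L$ and $K$ as in Lemma~\ref{JM}. Lemma~\ref{compose} and the observation give
\begin{align*}
4\,(Q_m\circ A_n)(X)&=\sum c_{hk}\big\langle L^m\,p_n(N)\big\rangle X,\\
4\,(A_n\circ Q_m)(X)&=\sum c_{hk}\big\langle p_n(N\setminus\{h,k\})\,L^m\big\rangle X.
\end{align*}
By \eqref{split},
\begin{equation}\label{two}
4\,\{Q_m,A_n\}(X)=\sum c_{hk}\langle K^nL^m\rangle X+\sum c_{hk}\langle L^{m+n}\rangle X.
\end{equation}

We claim that for every word $u$ in $N$,
\begin{equation}\label{KL}
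c_{hk}\langle Ku\rangle X=c_{hk}\langle Lu\rangle X.
\end{equation}
The word $(h\,k)u$ contributes nothing. For if $\{h,k\}$ is an edge of $(h\,k)uX$, then the last letter only reverses that edge, so the word is not tree-like by Lemma~\ref{count}. By Lemma~\ref{switch}, applied to $Y=uX$, it remains to compare $(k\,\bar h)u$ with $(h\,\bar k)u$, where bars are taken in $uX$ and $k\neq\bar h$. These words have the same length and give the same oriented graph. They also have the same clusters, because $h,\bar h$ lie in one cluster of $u$, and so do $k,\bar k$. So one is tree-like exactly when the other is. This proves \eqref{KL}.

Using \eqref{KL} and $LK\equiv KL$, for $a\geq1$ we get
$$c_{hk}\langle K^aL^b\rangle X=c_{hk}\langle LK^{a-1}L^b\rangle X=c_{hk}\langle K^{a-1}L^{b+1}\rangle X.$$
Hence the two sums in \eqref{two} are equal, and each is $2\,Q_{m+n}(X)$.
\end{proof}

\begin{theorem}\label{main}
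For every cyclic operad, $\{Q_m,Q_n\}=0$ for all $m,n\geq0$. Consequently:
\begin{enumerate}
\item The complex $(\p,\dE)$ of all connected graphs is a differential graded Lie bialgebra under the operations \eqref{new}. It contains the Conant--Vogtmann Lie bialgebra $\h$ as a sub-bialgebra.
\item For every $f\in\kk[[z]]$, $Q(f)$ is a homotopy Lie bialgebra structure on $\p$. It restricts to a structure on $\h$ with Lie part $\phi(f)$ and co-Lie part $\theta(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\dE^2=0$, the first assertion follows from Proposition~\ref{key} and Lemma~\ref{ladder}. Part (2) then follows from \eqref{extreme}, and part (1) is the case $f=1+z$.
\end{proof}

\section{The full graph complex}

We now allow every edge to be cut, and work with linear operators on $\g$. For a graph $X$ with $H=H(X)$, and $n\geq0$, put
$$D_nX=\frac12\sum_{h\in H}c_h\,(L_h^H+1)^nX,\qquad P_nX=p_n(H)X.$$
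Then $D_0=\dE$. Since $(h\,\bar h)X=-X$, we also have $D_1=\dH$.

\begin{proposition}\label{linear}
There are operators $B_n$, each equal to $\frac12P_n$ plus a rational linear combination of $P_0,\dots,P_{n-1}$, such that $D_mB_n-B_nD_m=D_{m+n}$ for all $m,n\geq0$.
\end{proposition}

\begin{proof}
Take $N=H$ in Lemmas~\ref{JM} and~\ref{switch}. By \eqref{split},
$$(D_mP_n-P_nD_m)X=\frac12\sum_{h\neq k}c_{hk}(K^n+L^n)(L+1)^mX.$$
Lemma~\ref{switch} gives $c_{hk}K=c_{hk}(L+1)$, and $K$ commutes with $L$. So the right side is $D(z^mq_n)X$, where $q_n=z^n+(z-1)^n$. As $q_n$ has leading term $2z^n$, we can write $z^n=\sum_{j\leq n}a_{nj}q_j$ with $a_{nn}=\frac12$. Take $B_n=\sum_ja_{nj}P_j$.
\end{proof}

To turn operators into multilinear operations we use Koszul's higher brackets \cite{Ko}. If $D$ is an operator on a graded commutative algebra with $D(1)=0$, put
$$\Phi_r(D)(X_1\odot\cdots\odot X_r)=\sum_{I\subset\{1,\dots,r\}}\pm(-1)^{r-|I|}D(X_I)\cdot X_{I^c}.$$
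Here $X_I=\prod_{i\in I}X_i$ and $\pm$ is the Koszul sign. We say that $D$ has \emph{order at most $r$} if $\Phi_s(D)=0$ for $s>r$.

The map $\Phi=\sum_r\Phi_r$ takes graded commutators to big brackets \cite{BDA}. To recall why, evaluate on a generic even element $x$. Then $\Phi(D)$ is the formal vector field $e^{-x}D(e^x)$, and $\Phi(D)\circ\Phi(D')$ is its derivative in the direction of $\Phi(D')$, namely
$$e^{-x}DD'(e^x)-e^{-x}D(e^x)\cdot e^{-x}D'(e^x).$$
The second term cancels in the graded commutator.

Dually, $\Delta$ makes the graded dual $\g^*$ a commutative algebra. Let $\Psi_r(D)\colon\g\to\g^{\otimes r}$ be the map whose transpose is $\Phi_r(D^*)$. Its values are symmetric tensors. As in \cite{CV}, we identify $\sum_{\pi}\pm X_{\pi(1)}\otimes\cdots\otimes X_{\pi(r)}$ with $X_1\odot\cdots\odot X_r$. Transposition reverses both the composition of operators and the operation $\circ$. So $\Psi=\sum_r\Psi_r$ also takes commutators to big brackets in $\op(\g)$. By definition, $\Phi_2(\dH)$ and $\Psi_2(\dH)$ are the bracket and cobracket of \cite{CV}.

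\begin{lemma}\label{order}
Let $D$ be $P_n$ or $\frac12\sum_hc_h(L_h^H)^n$, regarded as a sum over stars of length $n$.
\begin{enumerate}
\item $\Phi_r(D)(X_1\odot\cdots\odot X_r)$ is the sum of the terms of $D(X_1\cdots X_r)$ whose support meets every $X_i$.
\item $\Psi_r(D)(X)$ is the sum of the terms of the $r$-fold coproduct of $DX$ in which the support meets every tensor factor. Here a collapsed half-edge is counted as lying at the new vertex.
\end{enumerate}
In particular $\Phi_r$ and $\Psi_r$ vanish on $D_n$ and $B_n$ for $r>n+1$.
\end{lemma}

\begin{proof}
The summand $\pm D(X_I)X_{I^c}$ consists of the terms of $D(X_1\cdots X_r)$ with support in $X_I$. So (1) follows by inclusion-exclusion.

The $r$-fold coproduct distributes the components of a graph among $r$ factors in all ways. The summand of $\Psi_r(D)$ indexed by $I$ first sends some components of $X$ to the factors outside $I$. It then applies $D$ to the rest, and distributes the result among the factors in $I$. The components of $X$ missing the support of a star $w$ are the same as the components of $wX$ missing it. So this summand consists of the terms whose support lies in the factors in $I$, and (2) follows by inclusion-exclusion.

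Finally, the support of a star of length at most $n$ has at most $n+1$ elements.
\end{proof}

By the lemma and \eqref{conant}, $\Phi_{n+1}(D_n)=\phi_{n+1}$. For connected $X$ we have $b_0(wX)\leq n+1$ by Lemma~\ref{step}, so $\Psi_{n+1}(D_n)=\theta_{n+1}$ on $\p$. We use this last formula to define $\theta_{n+1}$ on all of $\g$; then $\theta_2$ is the cobracket of \cite{CV} on all of $\g$. For $n\geq1$ put
$$U_n=\Phi_{n+1}(B_n)=\tfrac12\Phi_{n+1}(P_n),\qquad V_n=\Psi_{n+1}(B_n)=\tfrac12\Psi_{n+1}(P_n).$$
Just as in \eqref{extreme}, we have $U_n=A_n^{n+1,1}$ and $V_n=A_n^{1,n+1}$ on $\h$. Now apply $\Phi$ and $\Psi$ to Proposition~\ref{linear}, and take the components of weight $m+n$. By the vanishing in Lemma~\ref{order}, we obtain
\begin{equation}\label{halves}
\{\phi_{m+1},U_n\}=\phi_{m+n+1},\qquad\{\theta_{m+1},V_n\}=\theta_{m+n+1}\qquad\text{in }\op(\g).
\end{equation}

\begin{theorem}\label{full}
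Let $f,g\in1+z\kk[[z]]$.
\begin{enumerate}
\item The entire graph complex $\g$ has a homotopy Lie bialgebra structure with differential $\dE$, Lie part $\phi(f)$ and co-Lie part $\theta(g)$. If $f=g$, it restricts to $Q(f)$ on $\h$.
\item For each $r\geq0$, the space $\h$ has a homotopy Lie bialgebra structure with Lie part $\phi(z^rf)$ and co-Lie part $\theta(z^rg)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W_n=\sum_{k,l\geq2}A_n^{k,l}$. Regard it as an element of $\op(\g)$ which vanishes if some input is empty or disconnected. Put
$$\Gamma=U(\log f)+V(\log g)+W(\log f).$$
This element restricts to $\h$, and if $f=g$ its restriction is $A(\log f)$.

For (1), take $R=\exp(\rho_\Gamma)\,\dE$. Then $\{R,R\}=0$, since $\exp\rho_\Gamma$ is an automorphism. The Lie part of $\Gamma$ is $U(\log f)$, so the Lie part of $R$ is $\exp(\rho_{U(\log f)})\phi_1$. This equals $\phi(f)$ by \eqref{halves} and Lemma~\ref{ladder}. In the same way the co-Lie part is $\theta(g)$. If $f=g$, then on $\h$ we have $R=\exp(\rho_{A(\log f)})Q_0=Q(f)$.

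For (2), take $\exp(\rho_\Gamma)Q_r\in\op(\h)$. We have $\{Q_r,Q_r\}=0$ by Theorem~\ref{main}, and the Lie and co-Lie parts are computed as before, starting from \eqref{extreme}.
\end{proof}

The sets $I,J$ of the introduction correspond to the series $\sum_{i\in I}z^{i-1}$ and $\sum_{j\in J}z^{j-1}$. The case $f=g=1+z$ is the following.

\begin{corollary}
The boundary operator $\dE$ and the unmodified bracket and cobracket of \cite{CV} extend to a homotopy Lie bialgebra structure on $\g$. Each additional operation has at least two inputs and at least two outputs, and vanishes on $\h$.
\end{corollary}

\noindent{\bf Remark.} Part (2) of the theorem is false with $\g$ in place of $\h$. For $r=1$ the differential is zero, so \eqref{drinfeld} would hold on $\g$, contrary to the example in \cite[\S6]{CV}. We do not treat pairs of series which vanish to different orders at $z=0$.

\section{Homology}

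The bracket, the cobracket and $\dH$ induce zero on homology \cite[\S7]{CV}. In this section we trivialize the structures they define, and not only the individual operations.

\begin{theorem}\label{abelian}
For every $f\in1+z\kk[[z]]$ we have
$$Q(f)=\exp\big(\rho_{A(\log f)}\big)\,\dE$$
on $\p$ and on $\h$. In particular the differential graded Lie bialgebras $\p$ and $\h$ are homotopy abelian, by means of the element $\sum_{n\geq1}(-1)^{n-1}A_n/n$. The structures on $\g$ in Theorem~\ref{full}(1) are also homotopy abelian.
\end{theorem}

\begin{proof}
The formula follows from Proposition~\ref{key} and Lemma~\ref{ladder}. The structures on $\g$ were constructed as gauge transforms of $\dE$.
\end{proof}

A Lie bialgebra is \emph{involutive} if the cobracket followed by the bracket is zero. The homotopy version of this notion is defined as follows \cite{CFL}. Let $F\circ_jG$ be defined like $F\circ G$, but with exactly $j$ outputs of $G$ fed into $F$. The graded commutator of the product $\sum_{j\geq1}\hbar^{j-1}\circ_j$ is a Lie bracket on $\op(V)[[\hbar]]$, which reduces to the big bracket at $\hbar=0$. An \emph{$IBL_\infty$ structure} is an element of degree $-1$ whose bracket with itself is zero. The coefficient of $\hbar^g$ is its part of genus $g$.

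\begin{corollary}
Each structure in Theorem~\ref{abelian} is the genus zero part of an $IBL_\infty$ structure. In particular this holds for the Conant--Vogtmann Lie bialgebra.
\end{corollary}

\begin{proof}
Each has the form $\exp(\rho_A)\dE$. Evaluate the same expression in the Lie algebra $\op(V)[[\hbar]]$. It converges, because weights add when $\hbar$ is given weight $2$. The result has zero bracket with itself since $\dE$ does, and setting $\hbar=0$ recovers the original structure.
\end{proof}

We end with the Batalin--Vilkovisky algebra, which as in \cite{CV} is graded modulo $2$. Following Kravchenko \cite{Kr1} (see also \cite{BL}), a \emph{commutative $BV_\infty$ algebra} is a supercommutative algebra with odd operators $d_0,d_1,\dots$ such that $d_n(1)=0$, $d_n$ has order at most $n+1$, and $(\sum\hbar^nd_n)^2=0$. A \emph{quasi-isomorphism} is an algebra map which commutes with every $d_n$ and induces an isomorphism on $d_0$-homology. The algebra $\g$ is an example, with $d_0=\dE$, $d_1=\dH$ and $d_n=0$ for $n\geq2$.

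\begin{theorem}
The Batalin--Vilkovisky algebra $(\g,\dE,\dH)$ is formal. That is, it is joined by quasi-isomorphisms of commutative $BV_\infty$ algebras to the algebra $H_*(\g,\dE)$ with all operators zero.
\end{theorem}

\begin{proof}
Let $\Omega=\kk[t,dt]$ be the algebra of polynomial forms on the line, with differential $d$. Put $B=\sum_{n\geq1}(-1)^{n-1}\hbar^nB_n/n$. By Proposition~\ref{linear} and the calculation in Lemma~\ref{ladder}, we have $e^{-tB}\dE\,e^{tB}=D\big((1+\hbar z)^t\big)$. So on $\Omega\otimes\g$,
$$e^{-tB}(d+\dE)\,e^{tB}=d+\dE+\sum_{n\geq1}\hbar^n\left(\binom tnD_n+\frac{(-1)^{n-1}}n\,dt\,B_n\right).$$
The left side has square zero. The coefficient of $\hbar^n$ on the right has order at most $n+1$ by Lemma~\ref{order}. So $\Omega\otimes\g$ is a commutative $BV_\infty$ algebra.

Setting $t=1$, $dt=0$ is a quasi-isomorphism onto $(\g,\dE,\dH)$. Setting $t=0$, $dt=0$ is a quasi-isomorphism onto $(\g,\dE,0)$. Finally, choose cycles representing a basis of $H_*(\p)$. Since $\g=S\p$, they define a quasi-isomorphism from $H_*(\g)=SH_*(\p)$, with all operators zero, to $(\g,\dE,0)$.
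\end{proof}

\end{document}
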